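# RATIONAL CURVES ON $\mathbb F_3$: THE METHOD OF ZEROS AND POLES

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The method of zeros and poles in general
3. The degenerate curves
4. The general recursion for $\mathbb F_3$

References

## 1. Introduction

*1.1. Statement of the problem.*

Let $S=\mathbb F_n$ be a Hirzebruch surface with $n\ge2$, and let $E$ be its section of self-intersection $-n$. For a divisor class $D$ put
$$r(D)=-(K_S\cdot D)-1,$$
and let $N(D)$ count the irreducible rational curves of class $D$ through $r(D)$ general points. For $m\ge 2$, let $N_m(D)$ count those through $r(D)-m+1$ general points that have contact of order at least $m$ with $E$ at a smooth point. We set these numbers equal to $0$ when the number of points is negative, as it is for $D=E$.

The main theorem of Caporaso and Harris in [CH2] expresses $N(D)$, on $\mathbb F_3$, through the numbers $N$ and $N_2$ of smaller classes. We give a short, self-contained proof of it. The formula is written out in Section 4.

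*1.2. Terminology and notation.*

The ground field is $\mathbb C$. Write $F$ for the class of a fiber. Fix two fibers $F_0,F_\infty$ and a section $C\sim E+nF$ disjoint from $E$, and put
$$L=C+F_0+F_\infty,\qquad \partial=L+E\sim-K_S .$$
The divisor $L$ has positive degree on every curve, and $(L\cdot E)=2$. The surface $S$ is toric, with torus $T=S\setminus\partial$ and coordinates $x,y$ on $T$ satisfying
$$\operatorname{div}x=F_0-F_\infty,\qquad \operatorname{div}y=C-E-nF_0 .$$

Maps $g:\mathbb P^1\to S$ are counted up to reparametrization, and the class of $g$ is $g_*[\mathbb P^1]$. If the image meets $T$, the orders of $x\circ g$ and $y\circ g$ at a point determine the orders of contact there with the four components of $\partial$, and conversely.

Besides generic smoothness and basic intersection theory, we use three standard results.

- The space $\overline M_{0,k}$ of stable pointed rational curves is smooth and projective, with normal crossing boundary [Kn]. Its usual local coordinates are recalled in 2.1.
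- A family of maps from pointed smooth rational curves to $S$, over a punctured curve, has a stable limit after a finite base change [FP]. The domain of the limit is a tree of rational curves, and each contracted component carries at least three marks or nodes.
- Two maps from smooth varieties to a homogeneous space become transverse after a general translation of one of them [Kl].

*1.3. Methods and results.*

Kontsevich's recursion for the plane [KM] compares the zeros and poles of a cross-ratio on a one-parameter family of rational curves. On $\mathbb F_n$, the difficulty is to decide which curves containing $E$ occur as limits in such a family, and with what multiplicities. Caporaso and Harris settled this in Chapter 2 of [CH1], by a deformation-theoretic study of the branches of the Severi variety and the singularities of the total space. Their cross-ratio formula for $\mathbb F_n$ in [CH1] and their Néron–Severi computation in [CH2] both rest on that chapter.

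Other routes have appeared since. Vakil [V] found a recursion of a different shape, valid in every genus. Formulas of Kontsevich type were proved tropically for the plane [GM], for $\mathbb F_2$ [FM], and by Ebrahimian for all $\mathbb F_n$ [E]. These use tropical intersection theory and an analysis of how multiplicities split, and they reach complex curves through a correspondence theorem. Relative Gromov–Witten theory also has WDVV equations [FWY], built on virtual classes.

We instead record a rational curve by the zeros and poles of $x$ and $y$ on it. The one-parameter family then becomes a curve in $\overline M_{0,2r}$ with explicit equations. One inequality lists its possible limits. The inverse function theorem turns its equations near each limit into
$$\varepsilon_1^{m_1}=\dots=\varepsilon_s^{m_s},$$
which shows at once that the limit occurs and what its multiplicities are. Thus we need no deformation theory of singular curves in $S$, no correspondence theorem and no virtual class. We also get a formula for $N_2$ of the same shape as the one for $N$, so the recursion closes with two relations where [CH2] uses three.

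Several ingredients are borrowed. The cross-ratio argument comes from [KM] and [CH1], and our dimension count follows the pattern of [CH1] and [V]. Describing rational curves in a toric variety by $M_{0,k}$ and the torus is the basis of the correspondence theorems of Gross [Gr], Ranganathan [R] and Tyomkin [T]; the last is closest to us in technique. Equation (4) below and the binomial local model are familiar from the study of tangency conditions [CH3], [V], [G]. Tangency is detected by the collision of two marks in [BCMP]. Our contribution is to combine these ideas into a direct proof.

*1.4. Contents of this paper.*

Section 2 constructs the family, and Section 3 finds its limits and their multiplicities. Section 4 derives the formulas. The value $n=3$ is used only in the final count.

## 2. The method of zeros and poles in general

*2.1. Objects and morphisms.*

Fix a class $D$ with $a=(F\cdot D)\ge1$ and $b=(E\cdot D)\ge0$. Put $c=(C\cdot D)=na+b$ and $r=r(D)\ge3$. Choose general points $p_1,\dots,p_{r-1}\in T$.

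Let $M=M_{0,2r}$, with compactification $\overline M$. We name the marks as follows. There are $r-1$ marks $t_1,\dots,t_{r-1}$. For each component $A$ of $\partial$ there are $(A\cdot D)$ further marks, the *$A$-marks*, whose sum is a divisor written $\mathbf A$.

For a divisor $P=\sum u_\alpha z_\alpha$ supported on the marks, put $P(z)=\prod(z-z_\alpha)^{u_\alpha}$. If $P$ and $Q=\sum v_\gamma z_\gamma$ have degree zero and disjoint supports, then
$$\langle P,Q\rangle=\prod_\gamma P(z_\gamma)^{v_\gamma}$$
is a product of cross-ratios. It is therefore a nowhere vanishing regular function on $M$.

Set $X=\mathbf F_0-\mathbf F_\infty$ and $Y=\mathbf C-\mathbf E-n\mathbf F_0$. The maps $g$ with $g^*A=\mathbf A$ for all $A$ are exactly the translates by $T$ of $z\mapsto(X(z),Y(z))$, and they have class $D$. One of them sends every $t_j$ to $p_j$ if and only if
$$\langle X,t_j-t_k\rangle=\frac{x(p_j)}{x(p_k)},\qquad \langle Y,t_j-t_k\rangle=\frac{y(p_j)}{y(p_k)}\qquad\text{for all }j,k. \tag{1}$$
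It suffices to take $k=1$. This gives $2r-4$ equations with general right-hand sides, and $\dim M=2r-3$. So (1) defines a curve, possibly reducible or empty. Let $B\subset\overline M$ be its closure, with the reduced structure.

We will need coordinates near a stable curve made of a *center* $\Sigma_0$ and *tails* $\Sigma_1,\dots,\Sigma_s$ attached at points $\xi_1,\dots,\xi_s$. Take a coordinate $z$ on the center, finite at the marks and nodes. On each tail take a coordinate $\zeta$ with the node at $\infty$. The nearby smooth curves are obtained by moving the marks and nodes slightly, and then placing each mark $\zeta$ of $\Sigma_i$ at
$$z=\xi_i+\varepsilon_i\zeta .$$
The $\varepsilon_i$ are local equations of the $s$ boundary divisors through the given point.

Let $P_i$ be the part of $P$ on $\Sigma_i$, and $d_i$ its degree. Substituting, with $k$ running over the tails, we find
$$\begin{aligned}
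P(z)&=P_0(z)\prod_{k}(z-\xi_k)^{d_k}\,\bigl(1+O(\varepsilon)\bigr),\\
P(\xi_i+\varepsilon_i\zeta)&=\varepsilon_i^{d_i}\,P_i(\zeta)\,P_0(\xi_i)\prod_{k\ne i}(\xi_i-\xi_k)^{d_k}\,\bigl(1+O(\varepsilon)\bigr).
\end{aligned} \tag{2}$$
In particular,
$$\langle P,Q\rangle=(\text{unit})\cdot\prod_{\text{tails}}\varepsilon_i^{\,\deg P_i\cdot\deg Q_i}. \tag{3}$$

*2.2. Maps through general points.*

Here $g:\mathbb P^1\to S$ denotes a nonconstant map whose image meets $T$, of a class $D'$ with $D-D'$ effective or zero. There are finitely many such classes. Let $\nu(g)\ge2$ be the number of points of $g^{-1}(\partial)$.

**Lemma 1.** *The image of $g$ contains at most $\nu(g)-1$ of the $p_j$. Call $g$ **rigid** if equality holds. There are finitely many rigid maps. If $g$ is rigid and $g^*\partial$ has a simple point, then $g$ is birational onto its image, and the image is smooth at the $p_j$ and along $E\setminus L$.*

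*Proof.* The map is determined by the $\nu$ points of $g^{-1}(\partial)$, the orders of $x\circ g$ and $y\circ g$ there (finitely many choices), and an element of $T$. So such maps with $k\ge1$ further marks form finitely many families of dimension $(\nu+k-3)+2$. To reach $k$ general points, a family must dominate $T^k$. This forces $k\le\nu-1$. In case of equality there are finitely many solutions, and each is a general member of its family.

Suppose that $g$ is rigid and $g=g'\circ h$, where $h:\mathbb P^1\to\mathbb P^1$ has degree greater than $1$. At a simple point of $g^*\partial$ the map $h$ is unramified, so $\nu(g')<\nu(g)$. This contradicts the bound for $g'$, and hence $g$ is birational.

The image is smooth at the $p_j$ because the further marks are general. If $x\circ g$ is constant, the image is a fiber. Otherwise, the points over $E\setminus L$ can be moved in the family without changing $x\circ g$. So $x\circ g$ is unramified at these points and separates them, which gives smoothness along $E\setminus L$. ∎

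Call $g$ *transverse* if $g^*\partial$ is reduced. An *$m$-rooted map* is a map $g$ together with a point $e$, its *root*, such that $e$ has multiplicity $m\ge 1$ in $g^*E$ and $g^*\partial-(m-1)e$ is reduced. The number $\nu(g)-1$ is $r(D')$ in the first case and $r(D')-m+1$ in the second.

**Lemma 2.** *(i) Through a given set of that many points $p_j$, there are $N(D')$ transverse maps of class $D'$. The number of $m$-rooted maps is $(E\cdot D')N(D')$ for $m=1$, and $N_m(D')$ for $m\ge2$.*

*(ii) Two such rigid maps, through disjoint sets of points, meet transversally and only in $T$.*

*Proof.* (i) The normalization of a curve counted by $N(D')$ or $N_m(D')$ is transverse or $m$-rooted respectively, since otherwise $\nu$ would be too small for Lemma 1. The converse is the last assertion of that lemma. For $m=1$ there are $(E\cdot D')$ choices of root.

(ii) The maps miss the four nodes of $\partial$. Translating one set of points by a general element of $T$ translates the finitely many maps through it. Now apply Kleiman's theorem to $T$ and to its four one-dimensional orbits. ∎

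*2.3. Outline of the method.*

A function $\langle P,Q\rangle$ has as many zeros as poles on the normalization of $B$, and all of them lie over $B\setminus M$. By (3), to count them we need only the points of $B\setminus M$ and the order of each $\varepsilon_i$ there. Each choice of $P$ and $Q$ then yields an enumerative relation.

## 3. The degenerate curves

Consider the following three types of maps $f:\Sigma\to S$ of class $D$.

> **Type I.** The center is a map $g$ of class $D$ through all the $p_j$, with $\nu(g)=r$. Thus $g^*\partial$ has exactly one double point. A contracted tail is attached there.
>
> **Type II.** Two rigid transverse maps $g_i:\Sigma_i\to S$, of classes $D_1+D_2=D$, pass through complementary sets of the $p_j$. They are joined at one of their $(D_1\cdot D_2)$ intersection points. The center is $\Sigma_1$, the component through $p_1$, and the tail is $\Sigma_2$.
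>
> **Type III.** The center is a copy of $E$. The tails are rigid $m_i$-rooted maps $g_i:\Sigma_i\to S$ of classes $D_i$, for $1\le i\le s$, attached at their roots. Their sets of points partition the $p_j$, and
> $$D_1+\dots+D_s=D-E,\qquad m_1+\dots+m_s=n .$$

In type III the points of attachment are distinct, by Lemma 2(ii).

We mark $\Sigma$ by placing $t_j$ over $p_j$ and the $A$-marks over $A$. In type I, the tail carries the two marks belonging to the double point. In type III, the center and the roots carry no $E$-marks. The result is a stable curve, so it is a point of $\overline M\setminus M$. This point determines $f$, because on a component carrying some $t_j$ the marks determine $x\circ f$ and $y\circ f$.

Counting the ways to label the marks, each $f$ gives
$$\Lambda=a!\,a!\,b!\,c!$$
points of $\overline M$. The one exception is type I with two marks of the same kind on the tail, which gives $\Lambda/2$ points.

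**Proposition 3.** *Every point of $B\setminus M$ comes from a map of type I, II or III.*

*Proof.* Let $f:\Sigma\to S$ be the stable limit of the marked maps along a branch of $B$ at the point. Let $A$ be a component of $\partial$, and $Z$ a connected component of $f^{-1}(A)$. Then
$$\#\{A\text{-marks on }Z\}=(A\cdot f_*Z)+\sum_{\Sigma'}\ \sum_{z\in\Sigma'\cap Z}\operatorname{mult}_z\,(f|_{\Sigma'})^*A, \tag{4}$$
where $\Sigma'$ runs over the components not mapped into $A$. Indeed, both sides compute the intersection number along $Z$ of the special fiber with the pullback of $A$ to the total space. For the left side, note that this pullback consists of the sections given by the $A$-marks and of vertical curves, which have intersection number zero with a fiber.

Let $g_i:\Sigma_i\to S$, for $1\le i\le s$, be the noncontracted components not mapped into $E$. Their classes satisfy $\sum D_i=D-dE$ for some $d\ge0$. Let $\eta_i$ be the number of points of $g_i^{-1}(E)$, and $k_i$ the number of $p_j$ on the image of $g_i$. Then
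$$k_i\le (L\cdot D_i)+\eta_i-1,\qquad\qquad r-1\le\sum k_i . \tag{5}$$
If the image meets $T$, the first inequality follows from Lemma 1. If the image lies in $L$, it is strict, since $k_i=0$ and the right side is positive. So equality means that $g_i$ is rigid, with $g_i^*L$ reduced and disjoint from $g_i^*E$.

*Case $d=0$.* Since $\eta_i\le(E\cdot D_i)$, the inequalities (5) give $r-1\le r+1-s$. If $s=1$, then $\nu(g_1)$ is $r$ or $r+1$ by Lemma 1. If $s=2$, equality holds throughout, so $g_1$ and $g_2$ are as in type II.

*Case $d>0$.* Let $h$ be the number of connected components of $f^{-1}(E)$. At most $d$ of them map onto $E$. By (4), each of the others carries an $E$-mark. Hence $h\le b+d$.

Form a graph whose vertices are these $h$ components and the $\Sigma_i$, with one edge for each point of each $g_i^{-1}(E)$. It has no cycles because $\Sigma$ is a tree, so $\sum\eta_i\le s+h-1$. Also $\sum(L\cdot D_i)=r+1-b-2d$. Therefore
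$$r-1\ \le\ \sum k_i\ \le\ (r+1-b-2d)+h-1\ \le\ r-d .$$

It follows that $d=1$ and that equality holds everywhere. In particular the graph is connected. One component $Z_0$ of $f^{-1}(E)$ maps onto $E$ and carries no $E$-mark, while the other $b$ carry one each. By (4), each of these $b$ meets a single $\Sigma_i$, at a simple point of $g_i^*E$, and so is a leaf of the graph. Hence every $\Sigma_i$ meets $Z_0$ exactly once, say at a point of multiplicity $m_i$ in $g_i^*E$. Equation (4) for $Z_0$ reads $0=-n+\sum m_i$. Together with equality in (5), this shows that the $g_i$ are as in type III.

Finally, let $W$ be a maximal connected contracted subcurve of $\Sigma$, in either case. Stability requires at least three marks or points of attachment on $W$. If $W$ joins several noncontracted components, it takes the place of a node in type II or III. By Lemma 2(ii) it then joins exactly two, and it has no marks, which is impossible. If $W$ is attached at a single point, it carries at most one $t_j$, or else the marks prescribed by (4). This allows two marks only at the double point of type I. So $f$ is of one of the three types, unless $\Sigma$ is smooth, in which case the point lies in $M$. ∎

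**Proposition 4.** *Every point $\beta\in\overline M$ coming from a map $f$ of type I, II or III lies on $B$. The order of vanishing of $\varepsilon_i$, summed over the branches of $B$ at $\beta$, is*
$$\ell_i=1\quad\text{in types I and II},\qquad\qquad \ell_i=\prod_{k\ne i}m_k\quad\text{in type III}.$$

*Proof.* Let $\Delta$ be the locally closed boundary stratum containing $\beta$. We first select $\dim\Delta$ of the equations (1) whose left sides are units along $\Delta$.

In types I and II, take all $2r-4$ equations with $k=1$. Their left sides are units by (3): in type I the tail carries no $t_j$, and in type II both $X$ and $Y$ have degree $0$ on the tail.

In type III, $X$ has degree $0$ on each tail. The divisor $Y$ has degree $m_i$ on $\Sigma_i$, because the root is not marked. Choose a mark $t_{j(i)}$ on each tail. Take the $r-2$ equations for $X$ with $k=1$, and the equations for $Y$ that compare $t_{j(i)}$ with the other $t_j$ on the same tail. These are $(r-2)+(r-1-s)=\dim\Delta$ equations, and their left sides are units by (3).

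Write the selected equations as $\rho=\rho_0$. We claim that $\beta$ satisfies them. On a component carrying some $t_j$, formula (2) shows that $X(z)$ and $Y(z)$, after rescaling, tend to functions with the same zeros and poles as $x\circ f$ and $y\circ f$. This settles the equations comparing two marks on one component. Every other selected equation involves a divisor $P\in\{X,Y\}$ of degree $0$ on all tails. Then (2) needs no rescaling, and the limit is $P_0$ on the center and $P_0(\xi_i)P_i$ on the tail at $\xi_i$. Since $P_i(\infty)=1$, this limit is continuous and nonzero at the nodes. It is therefore a single constant multiple of $x\circ f$, or of $y\circ f$, on all of $\Sigma$. This proves the claim.

The value $\rho_0$ is general, because the $p_j$ are, and there are only finitely many strata. By generic smoothness, $\rho|_\Delta$ is a local isomorphism at $\beta$. So $\rho$ and the $\varepsilon_i$ together are analytic coordinates on $\overline M$ near $\beta$.

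In types I and II, $B$ is locally the coordinate axis $\rho=\rho_0$, and we are done.

In type III, it remains to impose the $s-1$ equations for $Y$ comparing the marks $t_{j(i)}$ with each other. By (3) they read $u_1\varepsilon_1^{m_1}=\dots=u_s\varepsilon_s^{m_s}$, with units $u_i$. Replacing $\varepsilon_i$ by $u_i^{1/m_i}\varepsilon_i$, we find that $B$ is locally the curve
$$\rho=\rho_0,\qquad \varepsilon_1^{m_1}=\dots=\varepsilon_s^{m_s}.$$
It contains $\beta$, and on it $\varepsilon_i$ takes each small nonzero value exactly $\prod_{k\ne i}m_k$ times. ∎

## 4. The general recursion for $\mathbb F_3$

We count the zeros and poles on $B$ of
$$\Phi=\bigl\langle\,\mathbf C-c\,t_1,\ \ \mathbf E+n\mathbf F_0-c\,t_2\,\bigr\rangle .$$
Orders are always summed over the branches at a point. They are read off from (3) and Proposition 4.

*Type I.* The tail cannot carry both a $C$-mark and an $E$-mark, since $C\cap E=\emptyset$. So the order is $0$ unless the tail carries a $C$-mark and an $F_0$-mark, and then it is $n$. By Lemma 1, these maps are exactly the normalizations of the irreducible rational curves of class $D$ through $p_1,\dots,p_{r-1}$ and the point $C\cap F_0$. The group $\operatorname{Aut}S$ is transitive on $S\setminus E$, the total space of $\mathcal O_{\mathbb P^1}(n)$. These $r$ points are therefore general up to an automorphism, and there are $N(D)$ such curves. Their total contribution is $\Lambda\, nN(D)$.

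*Types II and III.* Put $c_i=(C\cdot D_i)$, so that $\sum c_i=c$, and put $m_i=0$ in type II. Let $\delta_i$ be $1$ if $t_1\in\Sigma_i$ and $0$ otherwise, and define $\delta_i'$ in the same way for $t_2$. The order of $\Phi$ is
$$\sum_{\text{tails}}\ell_i\,(c_i-c\delta_i)(c_i-m_i-c\delta'_i).$$
In type III the product $\ell_im_i$ does not depend on $i$, and $\sum(c_i-c\delta_i)=0$. So in both types the order equals
$$w(f)=\sum_{\text{tails}}\ell_i\,(c_i-c\delta_i)(c_i-c\delta'_i). \tag{6}$$

The orders add up to zero. Dividing by $\Lambda$, we obtain
$$n\,N(D)=-\sum_{f\text{ of type II or III}}w(f). \tag{7}$$

Now let $n=3$. Number the components so that $t_1\in\Sigma_1$ and $t_2\in\Sigma_1\cup\Sigma_2$. Formula (6) gives the following values of $w(f)$.

| Type of $f$ | $t_2\in\Sigma_2$ | $t_2\in\Sigma_1$ |
|---|---|---|
| II | $-c_1c_2$ | $c_2^2$ |
| III, $m=(3)$ | does not occur | $0$ |
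| III, $m=(2,1)$ or $(1,2)$ | $-3c_1c_2$ | $3c_2^2$ |
| III, $m=(1,1,1)$ | $-(2c_1c_2+c_1c_3+c_2c_3-c_3^2)$ | $2(c_2^2+c_3^2+c_2c_3)$ |

**Example.** Let $D=2C$, so that there are eight points $p_j$. Pairs of curves in $|C|$ contribute $3\cdot9\cdot(15-20)=-135$ to $\sum w(f)$. A fiber together with one of the two tangent curves in $|C+2F|$ contributes $2\cdot3\cdot(6-2\cdot5)=-24$. Two fibers together with a curve in $|C+F|$ contribute $15\cdot6-12\cdot12+6=-48$. So $3N(2C)=207$ and $N(2C)=69$.

We can now state the result. Write $\binom{k}{i,\ j}=k!/\bigl(i!\,j!\,(k-i-j)!\bigr)$. Binomial and multinomial coefficients are $0$ when an argument of a factorial is negative.

**Theorem** (Caporaso–Harris). *Let $D$ be any divisor class on $\mathbb F_3$ other than the initial class $F$, for which $N(F)=1$. Put $r=r(D)$, $r_i=r(D_i)$, $c_i=(C\cdot D_i)$ and $e_i=(E\cdot D_i)$. Then, summing over ordered decompositions,*
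$$\begin{aligned}
N(D)={}&\frac13\sum_{D_1+D_2=D}N(D_1)N(D_2)(D_1\cdot D_2)\left[\binom{r-3}{r_1-1}c_1c_2-\binom{r-3}{r_1-2}c_2^2\right]\\
&+\sum_{D_1+D_2=D-E}N_2(D_1)N(D_2)\,e_2\left[\binom{r-3}{r_1-2}c_1c_2-\binom{r-3}{r_1-3}c_2^2\right]\\
&+\sum_{D_1+D_2=D-E}N(D_1)N_2(D_2)\,e_1\left[\binom{r-3}{r_1-1}c_1c_2-\binom{r-3}{r_1-2}c_2^2\right]\\
&+\frac13\sum_{D_1+D_2+D_3=D-E}N(D_1)N(D_2)N(D_3)\,e_1e_2e_3\\
&\qquad\times\left[\binom{r-3}{r_1-1,\ r_2-1}(2c_1c_2+c_1c_3+c_2c_3-c_3^2)-\binom{r-3}{r_1-2,\ r_2}(c_2^2+c_3^2+c_2c_3)\right].
\end{aligned}$$

*Proof.* In a nonzero term, every $D_i$ is nef. Moreover $(D_1\cdot D_2)>0$ in the first sum, and $\sum e_i\ge3$ in the others. So the right side vanishes unless $(F\cdot D)\ge1$ and $(E\cdot D)\ge0$. The same is true of the left side, since $D\ne F$. We may therefore assume these inequalities and apply (7).

Fix the classes $D_i$ and the multiplicities $m_i$. The component $\Sigma_i$ passes through $k_i$ of the points, where $k_i=r_i$ in type II and $k_i=r_i-m_i+1$ in type III. The number of ways to distribute $p_3,\dots,p_{r-1}$ is
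$$\binom{r-3}{k_1-1,\ k_2-1}\ \text{ if }t_2\in\Sigma_2,\qquad\qquad \binom{r-3}{k_1-2,\ k_2}\ \text{ if }t_2\in\Sigma_1 .$$
When there are only two classes, these are $\binom{r-3}{k_1-1}$ and $\binom{r-3}{k_1-2}$. For each distribution, Lemma 2(i) counts the maps $g_i$. In type II there are also $(D_1\cdot D_2)$ choices of the node.

Multiply these counts by the entries of the table and divide by $-3$. Type II gives the first sum. Type III with $m=(2,1)$, $(1,2)$ and $(1,1,1)$ gives the second, third and fourth. In the fourth sum, a map with $t_2\in\Sigma_1$ is listed twice, once for each numbering of the other two tails, and this absorbs the factor $2$ in the table. ∎

To run the recursion one also needs $N_2$, which the same curve $B$ supplies.

**Complement.** *For $D\neq F$, the number $N_2(D)$ is three times the right side of the Theorem, after the replacements*
$$c_kc_l\mapsto b_kb_l\quad(k\ne l),\qquad c_k^2\mapsto b_k(b_k-1).$$
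*Here $b_k=e_k-m_k$, with $m=(0,0)$, $(2,1)$, $(1,2)$, $(1,1,1)$ in the four sums respectively.*

*Proof.* As before, we may assume $a\ge1$ and $b\ge0$. In place of $\Phi$ use
$$\Psi=\prod_{e\ne e'}\langle e-t_1,\ e'-t_2\rangle,$$
the product over ordered pairs of distinct $E$-marks. In type I its order is $2$ if the tail carries two $E$-marks, and $0$ otherwise. By Lemma 2(i) there are $N_2(D)$ such maps. Each has $\Lambda/2$ labelings, so together they contribute $\Lambda N_2(D)$.

In types II and III, a factor with $e\in\Sigma_k$ and $e'\in\Sigma_l$ has order
$$q_{kl}=\sum_{\text{tails}}\ell_i(\delta_{ik}-\delta_i)(\delta_{il}-\delta_i'),$$
where $\delta_{ik}$ is the Kronecker symbol. The component $\Sigma_k$ carries $b_k$ of the $E$-marks, so there are $b_kb_l$ such factors for $k\ne l$ and $b_k(b_k-1)$ for $k=l$. On the other hand, (6) says that $w(f)=\sum_{k,l} q_{kl}c_kc_l$. The order of $\Psi$ is thus obtained from $w(f)$ by the stated replacements, and the count of maps is unchanged. ∎

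The Theorem and the Complement determine all the numbers $N$ and $N_2$ on $\mathbb F_3$ from $N(F)=1$ and $N_2(F)=0$. For instance, they give $N(2C+F)=594$ and $N_2(2C+2F)=3180$.

The numbers $N_3$, which enter the recursion of [CH2], are no longer needed, but they can be found from $\langle\mathbf F_0-at_1,\ \mathbf F_\infty-at_2\rangle$. This function has order $0$ in type I and order $1$ in type III with $m=(3)$. Hence, with $a_i=(F\cdot D_i)$,
$$N_3(D-E)=-\sum_f\ \sum_{\text{tails}}\ell_i\,(a_i-a\delta_i)(a_i-a\delta_i'),$$
where $f$ runs over the maps of type II and those of type III with $s\ge2$, counted as in the proof of the Theorem.
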